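\documentclass[reprint,amsmath,amssymb,aps,pre]{revtex4-2}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Rigorous results for the percolation threshold of a distorted simple cubic lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The site percolation threshold $p_c$ of a distorted simple cubic lattice is studied analytically. Each site is shifted at random by at most $\alpha$ along each axis, and occupied neighbors are linked only if their separation does not exceed $d$. The dependence of $p_c$ on $\alpha$ and $d$ has so far been known from simulations. It is proved that, for $d\ge1$ and $p_c$ bounded away from $1$, the rise of the threshold lies between two constant multiples of the fraction of bonds removed by distortion. The threshold is then strictly increasing once bonds begin to break, and it leaves its undistorted value with exponent $6$. For weak distortion it converges to a function of $(d^2-1)/2\alpha$ alone, which accounts for the jump observed at $d=1$. For $d$ slightly below $1$, it is proved that percolation occurs and that the threshold first falls and then rises with distortion. Both the position of the minimum and its height above the limiting value are of order $\sqrt{1-d}$.
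\end{abstract}

\maketitle

\section{Introduction}

Percolation describes the onset of long-range connectivity in a random medium \cite{Broadbent,Grimmett}. In its site version, the sites of a lattice are occupied independently with probability $p$, and an infinite cluster of occupied neighbors appears above a threshold $p_c$. Bond and site-bond percolation are defined similarly. The threshold depends on the local structure of the medium, so it is natural to ask how it responds when that structure is imperfect.

Mitra, Saha, and Sensharma addressed this question by displacing the sites of a square lattice at random and cutting the bonds that become longer than a connection threshold $d$ \cite{MSS19}. For the simple cubic lattice (SCL) their simulations showed three kinds of behavior \cite{MSS22}. For $d>1$, $p_c$ grows with distortion after an initial plateau. For $d=1$, it jumps as soon as distortion is switched on. For $d<1$, it passes through a minimum. They noticed that these curves mirror the fraction of surviving bonds. Later studies treated other planar lattices \cite{Jang}, a variable number of neighbors \cite{MS23}, uniaxial distortion \cite{Linear}, and bond percolation \cite{Bond2D,Bond3D}. Ref.~\cite{Bond3D} found the same three regimes and measured the smallest $d$ that permits spanning. All these results are numerical.

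The standard rigorous tool for comparing thresholds is the method of differential inequalities of Menshikov and of Aizenman and Grimmett \cite{Menshikov,AG} (see also \cite{BBR}). It controls the slope of the critical curve of site-bond percolation \cite{CS,HM}. Henry and M\"orters also prove sharpness of the transition for models in which the bond probabilities depend on random site weights \cite{HM}. The usual implementation requires that bonds can be opened or closed individually at a bounded cost in probability. This fails in a distorted lattice. One displacement controls six bonds, and for $d\le1$ a straight row of $k$ bonds survives with probability at most $1/(k+1)!$.

In this work we overcome this difficulty and prove a two-sided inequality between changes of the threshold and changes of the bond fraction. It establishes the three regimes of Ref.~\cite{MSS22}, the last one for $d$ near $1$. It also gives quantitative laws that, to our knowledge, have not been reported even numerically.

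The paper is organized as follows. Sec.~\ref{sec:model} defines the model and Sec.~\ref{sec:results} states the results. The central inequality is proved in Sec.~\ref{sec:bonds}. In Sec.~\ref{sec:limit} we bound the threshold in the limit of weak distortion. The shape of the curves $p_c(\alpha,d)$ is derived in Sec.~\ref{sec:shape}, and a summary follows.

\section{The model}\label{sec:model}

\subsection{Distortion and the connection rule}

Each site $x\in\Z^3$ is moved to $x+\alpha U_x$. The vectors $U_x$, which we call \emph{marks}, are independent and uniform in $Q=[-1,1]^3$. As in Ref.~\cite{MSS22}, we take $\alpha\le2/5$. Consider the bond from $x$ to $x+f$, where $f$ is a unit lattice vector, and put $w=U_{x+f}-U_x$. The bond is \emph{allowed} if $|f+\alpha w|\le d$. For $\alpha>0$ this reads
\begin{equation}\label{rule}
h\equiv w\cdot f+\frac{\alpha}{2}|w|^2\le t,\qquad t\equiv\frac{d^2-1}{2\alpha}.
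\end{equation}
The function $h$ increases with $w\cdot f$ at a rate of at least $1/5$. It ranges from $-2+2\alpha$ to $t_M=2+6\alpha$. The value $t=t_M$ corresponds to $d$ being the largest possible bond length,
\begin{equation}
\delta_M=\sqrt{1+4\alpha+12\alpha^2}.
\end{equation}

We use $(\alpha,t)$ as parameters. The set of allowed bonds grows with $t$ and shrinks with $\alpha$. Eq.~\eqref{rule} also makes sense at $\alpha=0$, where it defines the \emph{limiting lattice}. This is not the regular SCL unless $t\ge2$. The probability that a bond is allowed, i.e.\ the bond fraction, is denoted by $b(\alpha,t)$. Its partial derivatives are written $b_t$ and $b_\alpha$.

\subsection{Clusters and the threshold}

Sites are occupied with probability $p$, independently of each other and of the marks. A path is \emph{open} if its sites are occupied and its bonds are allowed. Let $\hat p(\alpha,t)$ be the infimum of those $p$ for which the origin lies in an infinite cluster with positive probability. It is set to $1$ if there is no such $p$. We write
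\begin{equation}
p_c(\alpha,d)=\hat p\Big(\alpha,\frac{d^2-1}{2\alpha}\Big),\qquad \Phi(t)=\hat p(0,t).
\end{equation}
For $t\ge t_M$ all bonds are allowed, and $\hat p$ equals the threshold $p_{cu}$ of the regular SCL, numerically $0.3116$. In general $\hat p\ge p_{cu}\ge1/5$.

Below, $c$ and $C$ are positive constants that may change from line to line. The notation $X\asymp Y$ means $cY\le X\le CY$.

\section{Effect of distortion on the percolation threshold}\label{sec:results}

The central result makes precise the correspondence between the threshold and the bond fraction.

\begin{theorem}\label{thm:main}
For every $p_*\in(1/5,1)$ there are $t_0,c,C>0$, depending only on $p_*$, with the following property. Let $0\le\alpha\le\alpha'\le2/5$ and $t\ge t'\ge-t_0$, and suppose that $\hat p(\alpha',t')<p_*$. Then
\begin{equation}\label{main}
c\,\Delta b\le\hat p(\alpha',t')-\hat p(\alpha,t)\le C\,\Delta b,
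\end{equation}
where $\Delta b=b(\alpha,t)-b(\alpha',t')$. If $\alpha=\alpha'$, the lower bound holds for all $t'\ge-2/3$. Moreover, $\min(\hat p,p_*)$ is Lipschitz continuous on $t\ge-t_0$.
\end{theorem}

The region $t\ge-t_0$ contains the whole range $d\ge1$. The constants stay uniform both as $\alpha\to0$ and as $d\to\delta_M$, and this is the source of the exponents below. We also need to know that the limiting lattice percolates.

\begin{theorem}\label{thm:limit}
We have $0.43\le\Phi(0)\le0.97$. If $t\le-2/3$, there is almost surely no infinite cluster for any $\alpha$, even at $p=1$.
\end{theorem}

The consequences for $d\ge1$ are as follows.

\begin{theorem}\label{thm:above}
On $\alpha>0$, $d\ge1$, the function $p_c(\alpha,d)$ is continuous and has the following properties.

(a) It equals $p_{cu}$ if and only if $d\ge\delta_M$. Where $d<\delta_M$ and $p_c<1$, it is strictly increasing in $\alpha$ and strictly decreasing in $d$.

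(b) As $d\uparrow\delta_M$ at fixed $\alpha$,
\begin{equation}\label{six}
p_c-p_{cu}\asymp(\delta_M-d)^6 .
\end{equation}
If $d=\delta_M(\alpha_0)$ is fixed, with $0<\alpha_0<2/5$, then $p_c-p_{cu}\asymp(\alpha-\alpha_0)^6$ as $\alpha\downarrow\alpha_0$.

(c) Uniformly in $\alpha$ and $d$,
\begin{equation}\label{collapse}
0\le p_c(\alpha,d)-\Phi\Big(\frac{d^2-1}{2\alpha}\Big)\le C\alpha .
\end{equation}
The function $\Phi$ is continuous and strictly decreasing on $[0,2]$, with $\Phi(t)-p_{cu}\asymp(2-t)^2$.

(d) As $\alpha\to0$, $p_c(\alpha,1)-\Phi(0)\asymp\alpha$. In particular, the threshold at $d=1$ jumps by $\Phi(0)-p_{cu}>0$.
\end{theorem}

Eq.~\eqref{collapse} says that the curves for different $d$ collapse at weak distortion when plotted against $t$. For $d<1$ the behavior is different.

\begin{theorem}\label{thm:below}
Let $d<1$.

(a) There is no infinite cluster if $\alpha\le\frac34(1-d^2)$.

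(b) For $\alpha\le\alpha_-\equiv d\sqrt{(1-d^2)/8}$, $p_c$ is nonincreasing in $\alpha$. It is strictly decreasing where $p_c<1$.

(c) For every $p_*<1$ there is a constant $C_+$ such that $\min(p_c,p_*)$ is nondecreasing in $\alpha$ for $C_+\sqrt{1-d}\le\alpha\le2/5$. It is strictly increasing there wherever $p_c<p_*$.

(d) When $\alpha$ and $(1-d)/\alpha$ are both small enough,
\begin{equation}\label{dip}
p_c(\alpha,d)-\Phi(0)\asymp\alpha+\frac{1-d}{\alpha}.
\end{equation}
For $d$ close to $1$, $p_c$ attains a minimum over $\alpha$, and this minimum is less than $1$. Every minimizer $\alpha_{\min}$ satisfies
\begin{equation}\label{sqrt}
\alpha_{\min}\asymp p_c(\alpha_{\min},d)-\Phi(0)\asymp\sqrt{1-d}.
\end{equation}

(e) Let $d_c(\alpha)$ be the infimum of those $d$ for which an infinite cluster exists at $p=1$. Then $d_c(\alpha)=1-\gamma\alpha+O(\alpha^2)$ for a constant $0<\gamma\le2/3$.
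\end{theorem}

The two terms in Eq.~\eqref{dip} have different origins. Longitudinal shifts of order $1-d$ are needed to create bonds, while transverse shifts can only lengthen them. Part (e) explains the initial decrease of $d_c$ measured in Ref.~\cite{Bond3D}.

\section{Relation with the bond fraction}\label{sec:bonds}

In this section $1/10\le p\le p_*$, and all constants depend only on $p_*$.

\subsection{Derivatives of the connection probability}

Let $\Lambda_n=[-n,n]^3$. Let $A$ be the event that an open path joins the origin to a site outside $\Lambda_n$, and put $\theta=\Prob(A)$. As $n\to\infty$, $\theta$ decreases to the probability that the origin lies in an infinite cluster.

A site is \emph{pivotal} if $A$ holds when it is occupied and fails when it is vacant. A bond is pivotal if $A$ holds when it is declared allowed and fails when it is declared forbidden. Russo's formula \cite{Grimmett} gives
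\begin{equation}
\partial_p\theta=\sum_z\Prob(z\text{ pivotal}).
\end{equation}

Let $\pi_e(u,v)$ be the probability that the bond $e$ is pivotal, given that its ends have marks $u$ and $v$. Define
\[
d\sigma=\delta_{\rm D}(h-t)\,du\,dv/64,
\]
where $\delta_{\rm D}$ is the Dirac function. The total mass of $\sigma$ is $b_t$. Integrating over $w\cdot f$ first shows that $\sigma$ depends weakly continuously on $(\alpha,t)$. It also shows that $b_t\le5/2$ and that $b_t>0$ for $-2+2\alpha<t<t_M$.

Temporarily give each bond its own values of $\alpha$ and $t$. Then $\theta$ depends on those of $e$ only through the term $\int_{h\le t}\pi_e\,du\,dv/64$. The function $\pi_e$ is continuous in the marks and in the remaining parameters, since any other bond has $h=t$ with conditional probability zero. Hence $\theta$ is continuously differentiable, with
\begin{equation}\label{russo}
\partial_t\theta=\sum_e\int\pi_e\,d\sigma,\qquad
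-\partial_\alpha\theta=\sum_e\int\frac{|w|^2}{2}\pi_e\,d\sigma .
\end{equation}
Similarly, $-b_\alpha=\int\frac12|w|^2d\sigma$.

To construct allowed bonds we use the bound
\begin{equation}
h\le H\equiv w\cdot f+|w|^2/5 .
\end{equation}
If each coordinate of the two marks changes by at most $\varepsilon$, then $H$ changes by at most $7\varepsilon$.

\subsection{Lower bound on $\partial_t\theta$}

\begin{lemma}\label{lem:lower}
If $t\ge-2/3$, then $\partial_t\theta\ge c\,b_t\,\partial_p\theta$.
\end{lemma}

\emph{Proof.} Fix a site $x$, and let $W$ consist of the $25$ sites within graph distance $2$ of $x$. Condition on all marks and occupations outside $W$, and denote the conditional law by $\Prob'$. Let $J$ be the conditional expectation of
\[
\sum_{e\text{ touching }W}\delta_{\rm D}(h_e-t)\,\mathbf 1\{e\text{ pivotal}\}.
\]
It suffices to show that, almost surely,
\begin{equation}\label{local}
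b_t\,\Prob'(x\text{ pivotal})\le CJ .
\end{equation}
Averaging and summing over $x$ then gives the lemma, by Eq.~\eqref{russo}.

For $\eta\subseteq W$, let $g_\eta$ be the conditional probability of $A$ when $\eta$ is the occupied part of $W$. Put $V=\max_\eta g_\eta(1-g_\eta)$. We first show that
\begin{equation}\label{poincare}
V\le CJ .
\end{equation}
The Efron--Stein inequality \cite{BLM} bounds the variance $g_\eta(1-g_\eta)$ by the sum over $z\in W$ of the expected variance of $\mathbf 1_A$ with respect to $U_z$ alone. With all else fixed, let $D\subseteq Q$ be the set of values of $U_z$ for which $A$ holds. By the relative isoperimetric inequality in a cube \cite{AFP}, the variance of $\mathbf 1_D$ is at most a constant times the area of $\partial D$ in the interior of $Q$.

Up to a null set, each point of this boundary lies on exactly one surface $h_e=t$ with $e\ni z$, and $e$ is pivotal there. Since $|\nabla h|\le3$, the area is at most
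\[
3\sum_{e\ni z}\int_Q\delta_{\rm D}(h_e-t)\,\mathbf 1\{e\text{ pivotal}\}\,dU_z .
\]
Every $\eta$ has probability at least $c$, so Eq.~\eqref{poincare} follows.

Let $\varepsilon_0$ be a small absolute constant. If $V\ge\varepsilon_0$, then Eq.~\eqref{poincare} implies Eq.~\eqref{local}. Otherwise each $g_\eta$ lies within $2V$ of a number $\varphi(\eta)\in\{0,1\}$, and $\varphi$ is increasing in $\eta$. If $\varphi$ does not depend on the occupation of $x$, then $\Prob'(x\text{ pivotal})\le4V$, and Eq.~\eqref{local} follows again.

In the remaining case there is a set on which $\varphi=1$, but on which $\varphi=0$ after $x$ is removed. Take a minimal subset $\eta$ of it with $\varphi(\eta)=1$. By monotonicity $x\in\eta$. Fix this occupation of $W$. Let $G$ be the event, depending on the marks in $W$, that $A$ holds and every site of $\eta$ is pivotal. A union bound gives $\Prob'(G^c)\le52\varepsilon_0$.

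On $G$, a shortest open path realizing $A$ contains all of $\eta$. No allowed bond joins two nonconsecutive sites of this path. Hence the number of allowed bonds from $x$ to occupied neighbors is exactly $k$, where $k=1$ if $x=0$ or $x\notin\Lambda_n$, and $k=2$ otherwise. Every connecting path needs $k$ bonds at $x$, so these bonds are pivotal.

If $U_x=0$ and $U_{x+f}=-f$ for all $f$, the six bonds at $x$ have $H=-4/5<-2/3$. They are therefore all allowed with probability at least an absolute constant. For small $\varepsilon_0$ this event meets $G$, so $x$ has exactly $k$ neighbors in $\eta$. Let $y$ be one of them. Then the bond $xy$ is allowed and pivotal throughout $G$.

Suppose that $t\le3/2+2\alpha$. The bond $xy$ is then forbidden whenever $w\cdot f\ge1.8$, which has probability $1/200$. For small $\varepsilon_0$ this contradicts the bound on $\Prob'(G^c)$.

Thus $t>3/2+2\alpha$. Let $M$ be the event that all marks in $W\setminus\{x,y\}$ lie in $[-0.1,0.1]^3$. A bond with such a mark at one end has $h\le1.1+1.815\alpha<t$. On $M$, therefore, every bond touching $W$ other than $xy$ is allowed, whatever $U_x$ and $U_y$ are. So whether $xy$ is pivotal does not vary on $M$. For small $\varepsilon_0$ the event $M$ meets $G$, and hence $xy$ is pivotal on all of $M$. This gives $J\ge c\,b_t$ and proves Eq.~\eqref{local}. \hfill$\square$

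\subsection{Upper bound on $\partial_t\theta$}

For the opposite inequality we rebuild a connection inside a region of random size. Local modifications on regions of random size were used for a different dependent model in Ref.~\cite{DGRS}. Here the obstacle is a mark close to the boundary of $Q$, from which some directions are almost inaccessible.

Partition $\Z^3$ into cubic \emph{blocks} of side $\rho$, and put $\kappa=e^{-\rho^4}$. A mark is \emph{$m$-good} if all its coordinates lie in $[-1+m,1-m]$. A site is \emph{bad} if its mark is not $\kappa$-good. This has probability at most $3\kappa$.

\begin{lemma}\label{lem:wire}
Let $\rho$ be large and $\kappa/2\le m\le1/2$. Let $a\ne a'$ be sites of one block, with prescribed $m$-good marks. Then there are a self-avoiding path from $a$ to $a'$ in the block, and marks for its inner sites, such that each of its bonds has $H\le-m/(6\rho)$.
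\end{lemma}

\emph{Proof.} We may assume that $a_3\ne a_3'$. Choose a line of the block, parallel to the third axis, whose first two coordinates both differ from those of $a$ by at least $\rho/3$. Go from $a$ to this line by a monotone path at height $a_3$, alternating between the two directions as long as possible. Follow the line to height $a_3'$, and then go monotonically to $a'$. This path is self-avoiding. It has at least $\rho/3$ maximal straight segments, each with fewer than $\rho$ bonds.

It suffices to assign marks to the turning points so that each segment, treated as a single bond, has $H\le-m/6$. Indeed, $H$ is convex and vanishes at $w=0$, so $H(w/j)\le H(w)/j$. The marks along a segment of $j$ bonds can therefore be interpolated linearly.

Let $f_1,f_2,\dots$ be the directions of the segments, starting from $a$. Let $u_0$ be the mark of $a$, and let $u_k$ be the mark to be assigned at the end of the $k$th segment. Put $m_k=1+u_{k-1}\cdot f_k$, so that $m_1\ge m$.

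If $m_k<1$, obtain $u_k$ from $u_{k-1}$ by two changes. Set the component along $f_k$ to $-1$. Raise the component along $f_{k+1}$, if necessary, to $\min(0,\frac32\sqrt{m_k}-1)$. Then
\begin{gather*}
H\le-m_k+\tfrac15\big(m_k^2+\tfrac94m_k\big)\le-\tfrac7{20}m_k,\\
m_{k+1}\ge\min\big(1,\tfrac32\sqrt{m_k}\big).
\end{gather*}
If $m_k\ge1$, take $u_k=-f_k$. Then $m_{k+1}=1$ and
\[
H\le-m_k+\tfrac15(m_k^2+2)\le-\tfrac25 .
\]
Thus $m_k\ge m$ throughout. Since $\log(1/m)\le\rho^4+1$, we have $u_k=-f_k$ after $O(\log\rho)$ segments.

Carry out the same construction from $a'$. For large $\rho$, both constructions have reached this final form before they arrive at a middle segment. Let that segment have direction $g$, pointing away from the $a$ side. Its ends have marks $-f$ and $-f'$, with $f,f'\perp g$. Replace these by $-f+\frac34g$ and $-f'-\frac34g$. The middle segment now has $w\cdot g=-3/2$ and $|w|^2\le25/4$, so $H\le-1/4$. Each adjoining segment has longitudinal increment $-1$ and $|w|^2\le65/16$, so $H\le-3/16$. All these bounds are at most $-m/6$. \hfill$\square$

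\begin{lemma}\label{lem:upper}
There is $t_0>0$ such that, for $t\ge-t_0$,
\[
\sum_e\sup_{u,v}\pi_e(u,v)\le C\,\partial_p\theta .
\]
\end{lemma}

\emph{Proof.} Set $t_0=\kappa/(22\rho)$, with $\rho$ to be fixed at the end. Let $W$ be a face-connected union of $N$ blocks. Let $R_W$ be the event that $A$ fails when $W$ is vacated, and that there are distinct sites $a,a'\in W$ with the following two properties.
\begin{itemize}
\item Either $a=0$, or $a$ has a neighbor that is not bad and is joined to $0$ by an open path avoiding $W$.
\item Either $a'\notin\Lambda_n$, or $a'$ has a neighbor that is not bad and is joined to the complement of $\Lambda_n$ by an open path avoiding $W$.
\end{itemize}
This event depends only on the configuration outside $W$.

\emph{Step 1: restoring the connection.} Fix an outside configuration in $R_W$. If $a=0$, prescribe the mark $0$ at $a$. Otherwise, let its neighbor $a-f$ have the $\kappa$-good mark $u$, and prescribe the mark $u-\kappa f/2$ at $a$. This mark is $(\kappa/2)$-good, and the entering bond has $H\le-\kappa/3$. Treat $a'$ in the same way.

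Take a self-avoiding chain of blocks of $W$ from $a$ to $a'$. Between each two consecutive blocks choose a bond $(z,z+f)$, in such a way that the ends of these bonds and $a,a'$ are all distinct. Prescribe the marks $f/2$ at $z$ and $-f/2$ at $z+f$, which gives $H=-4/5$. Each block of the chain now has two prescribed sites. Join them by Lemma~\ref{lem:wire}, using $m=\kappa/2$ in the first and last blocks and $m=1/2$ in the others.

Let each mark deviate from its prescribed value by at most $m/(100\rho)$ in each coordinate. All the bonds used still have $H\le-t_0$, so they are allowed. A given site is occupied and has such a mark with probability at least $(m/200\rho)^3/10$. Hence
\begin{equation}\label{restore}
\Prob(A\cap R_W)\ge c_\rho\,e^{-CN\rho^3\log\rho}\,\Prob(R_W).
\end{equation}
The cost of the two end blocks is absorbed in $c_\rho$, and $C$ does not depend on $\rho$.

On $A\cap R_W$, vacate the sites of $W$ one at a time in a fixed order. At some stage $A$ is destroyed, and the site just vacated is pivotal. The law of the configuration at each stage has density at most $(1-p_*)^{-N\rho^3}$ with respect to $\Prob$. Together with Eq.~\eqref{restore}, this gives
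\begin{equation}\label{RW}
\Prob(R_W)\le C_\rho K^N\sum_{z\in W}\Prob(z\text{ pivotal}),
\end{equation}
where $K=\exp(C\rho^3\log\rho)$.

\emph{Step 2: finding the region.} For $e=xy$, let $Z_e$ be the event that the following two conditions hold. First, $A$ fails when $x$ and $y$ are vacated. Second, some self-avoiding path $\Gamma$ from $0$ to the complement of $\Lambda_n$ contains $e$, has all sites other than $x,y$ occupied, and has all bonds not touching $x,y$ allowed. This event does not involve the marks of $x$ and $y$, and $\pi_e(u,v)\le\Prob(Z_e)$ for all $u,v$.

On $Z_e$, start with $W$ equal to the union of the blocks containing $x$ and $y$. Let $a$ and $a'$ be the first and last sites of $\Gamma$ in $W$. They are distinct. If the predecessor of $a$ or the successor of $a'$ on $\Gamma$ is bad, add its block to $W$ and repeat. The process stops because $\Gamma$ is finite.

For the final $W$, the event $R_W$ holds and every added block contains a bad site. The latter condition depends only on marks inside $W$, so it is independent of $R_W$. Therefore
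\begin{equation}\label{Ze}
\Prob(Z_e)\le\sum_{W\supset e}(3\kappa\rho^3)^{N-2}\,\Prob(R_W).
\end{equation}

At most $36^N$ connected unions of $N$ blocks contain a given site, and each contains at most $3N\rho^3$ bonds. Eqs.~\eqref{RW} and \eqref{Ze} thus give
\[
\sum_e\Prob(Z_e)\le C_\rho'\,\partial_p\theta\sum_{N\ge1}N\,(108K\kappa\rho^3)^N .
\]
Since $\kappa=e^{-\rho^4}$, the series converges when $\rho$ is large enough in terms of $p_*$. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:main}}

For $t\ge-t_0$, Lemmas~\ref{lem:lower} and \ref{lem:upper} give
\begin{equation}\label{tp}
\partial_t\theta\asymp b_t\,\partial_p\theta .
\end{equation}

To treat $\partial_\alpha\theta$, we show that the sums in Eq.~\eqref{russo} are not concentrated near $w=0$. Let $r\le1/10$. The set $\{|w|\le r\}$ has $\sigma$-measure at most $Cr^2$, and it has measure zero unless $|t|\le2r$. For $|t|\le1/5$ we have $b_t\ge c$ by continuity. So in all cases $\sigma(|w|\le r)\le Cr^2b_t$.

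By Lemma~\ref{lem:upper} and Eq.~\eqref{tp}, this set contributes at most $Cr^2\partial_t\theta$ to $\partial_t\theta$. Fix $r$ so that it contributes at most half of $\partial_t\theta$ and at most half of $b_t$. Since $|w|^2\le12$, we obtain
\begin{equation}\label{at}
\frac{r^2}{4}\,\partial_t\theta\le-\partial_\alpha\theta\le6\,\partial_t\theta,\qquad
\frac{r^2}{4}\,b_t\le-b_\alpha\le6\,b_t .
\end{equation}

These inequalities are integrated in the usual way \cite{AG}. Put $\bar p=\min(\hat p,p_*)$. Consider a piecewise smooth path $(\alpha(s),t(s))$, $0\le s\le1$, and a piecewise continuous function $\lambda(s)\ge0$ with integral $L$. If $d\theta/ds\le-\lambda\,\partial_p\theta$ for all $n$ and all $p\in[1/10,p_*]$, then
\begin{equation}\label{int}
\bar p(1)\ge\min\big(\bar p(0)+L,\;p_*\big).
\end{equation}
Indeed, $\theta$ does not increase along the curve $p(s)=\min(p_0+\int_0^s\lambda,\,p_*)$. Take $p_0$ just below $\bar p(0)$ and let $n\to\infty$.

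Likewise, $d\theta/ds\ge-\lambda\,\partial_p\theta$ implies $\bar p(1)\le\bar p(0)+L$. This is trivial if the right side is at least $p_*$. Otherwise take $p_0$ just above $\bar p(0)$.

Now move from $(\alpha,t)$ to $(\alpha,t')$ and then to $(\alpha',t')$. Along this path Eqs.~\eqref{tp} and \eqref{at} give $-d\theta/ds\asymp(-db/ds)\,\partial_p\theta$. This proves Eq.~\eqref{main}. It also proves that $\bar p$ is Lipschitz, because $b$ is. If $\alpha=\alpha'$, the lower bound needs only Lemma~\ref{lem:lower}. \hfill$\square$

\section{Bounds on the threshold of the limiting lattice}\label{sec:limit}

We now prove Theorem~\ref{thm:limit}. At $\alpha=0$, a bond along the $i$th axis depends only on the $i$th coordinates of the marks. Different lattice lines are therefore independent.

\subsection{Absence of percolation}

Let $t=-s\le0$. A straight segment of $k$ bonds is allowed when $k+1$ independent uniform variables on $[-1,1]$ decrease with gaps of at least $s$. This has probability $(1-ks/2)_+^{k+1}/(k+1)!$. Put
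\[
R=\sum_{k\ge1}p^k\,\frac{(1-ks/2)_+^{k+1}}{(k+1)!}.
\]
Different maximal segments of a self-avoiding path involve different coordinates of the marks. The expected number of open self-avoiding paths from the origin with $j$ segments is thus at most $6\cdot4^{j-1}R^j$. Hence all clusters are finite if $R<1/4$.

For $s=0$ and $p=0.43$ one finds $R=(e^p-1-p)/p<0.2495$. For $s=2/3$ and $p=1$ one finds $R=37/162<1/4$. Increasing $\alpha$ or decreasing $t$ only removes bonds, so both negative statements of the theorem follow.

\subsection{Existence of percolation}

Let $\alpha=t=0$ and $p=0.97$. Call the third axis vertical. A self-avoiding path is \emph{admissible} if it never uses two consecutive collinear horizontal bonds.

We first remove the dependence between horizontal bonds. Consider the event that an admissible open path realizes $A$. Take one horizontal coordinate $X$ of one mark. It controls two collinear bonds, and an admissible path uses at most one of them. Given everything else, the event is therefore either certain or of the form $\{X>\xi_1\}\cup\{X<\xi_2\}$.

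If these two sets have probabilities $P_1$ and $P_2$, their union has probability $\min(1,P_1+P_2)$. Giving the two bonds independent copies of $X$ changes this to $P_1+P_2-P_1P_2$, which is not larger. Repeat this for all the relevant coordinates. It follows that we may take the horizontal bonds to be allowed independently with probability $1/2$, provided that we use only admissible paths.

Next we explore the vertical columns, which form a square lattice. Initially only the column of the origin is \emph{reached}. Its entry site is $0$ and its entry direction is the first axis. The column immediately behind it is discarded. A reached column is processed as follows.
\begin{itemize}
\item Reveal the maximal open vertical segment through the entry site. Let $\ell$ be its number of sites, with $\ell=0$ if the entry site is vacant.
\item Reveal the horizontal bonds from this segment to the neighboring columns not yet reached. Omit the bond that continues straight ahead from the entry site.
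\item Each column met by an allowed bond becomes reached. The lowest such bond defines its entry site and direction.
\end{itemize}
Each step uses variables that have not been examined before, and all the paths produced are admissible.

With $\omega_k=p^k/k!$, inclusion and exclusion give
\[
\Prob(\ell=k)=k(\omega_k-2\omega_{k+1}+\omega_{k+2}),\qquad k\ge1 .
\]
The probabilities of $\ell=0,1,2,3$ and $\ell\ge4$ are at most $0.03$, $0.182$, $0.407$, $0.257$, and $0.127$, respectively. A column has at most three unreached neighbors. Any $j$ of them are all missed with probability at most
\[
F_j=\Prob(\ell=0)+\sum_{k\ge1}2^{1-jk}\,\Prob(\ell=k).
\]
This gives $F_1<0.496$, $F_2<0.181$, and $F_3<0.090$. Hence $F_j\le(1-q)^j$ with $q=0.504$.

We compare the exploration with independent bond percolation of density $q$ on the square lattice, following the idea of McDiarmid and Kuulasmaa \cite{McD,Kuul}. Delete the processed and discarded columns from this auxiliary lattice. Let $Y$ be the probability that some remaining reached column is connected in it to the outside of $[-n,n]^2$. Stop when a column outside this square is reached ($Y=1$) or no column is left to process ($Y=0$).

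Suppose that a column $B$ is about to be processed, and condition on the auxiliary bonds not touching $B$. If another reached column is connected to the outside without $B$, this remains true after the step. Otherwise, let $j$ be the number of unreached neighbors of $B$ that are connected to the outside without $B$. The conditional probability of connection is $1-(1-q)^j$ before the step. After the step it is at least $1-F_j$ on average, and both values are zero if $j=0$. Thus the expectation of $Y$ never decreases.

By Kesten's theorem \cite{Kesten}, bond percolation on the square lattice is supercritical for $q>1/2$, and deleting one vertex does not change this. So the initial value of $Y$ is bounded below uniformly in $n$. The same is then true of the probability that the exploration leaves the square. Hence $\Phi(0)\le0.97$. \hfill$\square$

\section{Determination of the shape of $p_c(\alpha,d)$}\label{sec:shape}

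Apply Theorem~\ref{thm:main} with $p_*=0.99$. By Lipschitz continuity and Theorem~\ref{thm:limit}, there is $s_0\in(0,t_0]$ such that $\hat p<0.99$ whenever $\alpha\le s_0$ and $t\ge-s_0$. On the square $0\le\alpha\le s_0$, $-s_0\le t\le0$, both $b_t$ and $-b_\alpha$ are of order one, by Eq.~\eqref{at}. On this square, therefore,
\begin{equation}\label{corner}
\hat p(\alpha,t)-\Phi(0)\asymp\alpha+|t| .
\end{equation}

\subsection{The case $d\ge1$}

We prove Theorem~\ref{thm:above}. Continuity follows from Theorem~\ref{thm:main}, since $p_*$ can be taken arbitrarily close to $1$.

At fixed $d\ge1$, the parameter $t\ge0$ does not increase with $\alpha$, so Eq.~\eqref{main} applies to an increase of $\alpha$. It also applies to a decrease of $d$. In both cases $\Delta b>0$ if the final point has $t<t_M$, by Eq.~\eqref{at} and the positivity of $b_t$. This proves (a).

For (b), comparison with $t=t_M$ gives $p_c-p_{cu}\asymp1-b$. Take $f$ along the first axis, and put $y_1=2-w_1$, $y_2=2-|w_2|$, and $y_3=2-|w_3|$. Near the origin these variables have joint density $y_1y_2y_3/16$, and
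\[
t_M-h=(1+2\alpha)y_1+2\alpha(y_2+y_3)-\frac\alpha2|y|^2 .
\]
For $\alpha$ bounded away from zero, the right side is comparable to $y_1+y_2+y_3$. Integrating the density gives $1-b\asymp(t_M-t)^6$. Both claims now follow from $t_M-t=(\delta_M^2-d^2)/2\alpha$.

Eq.~\eqref{collapse} follows from Lipschitz continuity for $\alpha\le s_0$, and it is trivial for larger $\alpha$. The properties of $\Phi$ follow from Eq.~\eqref{main} and from $1-b(0,t)=(2-t)^2/8$ for $0\le t\le2$. This proves (c). Part (d) is Eq.~\eqref{corner} at $t=0$, together with (c). \hfill$\square$

\subsection{The case $d<1$}

We prove Theorem~\ref{thm:below}. Now $t=-(1-d^2)/2\alpha$, so (a) follows from Theorem~\ref{thm:limit}. At fixed $d$, Eq.~\eqref{russo} gives
\begin{equation}\label{fixedd}
\frac{d\theta}{d\alpha}=\sum_e\int\frac{1-d^2-\alpha^2|w|^2}{2\alpha^2}\,\pi_e\,d\sigma .
\end{equation}

For (b), write $\alpha w=(\xi,\zeta)$, with $\xi$ along the bond and $\zeta$ transverse to it. On the support of $\sigma$ we have $(1+\xi)^2+|\zeta|^2=d^2$, with $1+\xi>0$ and $|\zeta|^2\le8\alpha^2$. For $\alpha\le\alpha_-$ this gives
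\begin{align*}
1-d^2-\alpha^2|w|^2&=2(1+\xi-d^2)\\
&\ge2\big(\sqrt{d^2-8\alpha^2}-d^2\big).
\end{align*}
The last expression is positive for $\alpha<\alpha_-$. Hence $\theta$ is nondecreasing in $\alpha$ on this interval, for every $p$. At a point where $p_c<1$, we have $t>-2/3$. Choose $p_*>p_c$, and apply Lemma~\ref{lem:lower} and Eq.~\eqref{int} to a small decrease of $\alpha$. This gives the strict inequality.

For (c), let $\alpha\ge C_+\sqrt{1-d}$. Then $t\ge-1/C_+\ge-t_0$ when $C_+$ is large. By Eq.~\eqref{at}, and after increasing $C_+$ if necessary,
\[
\frac{d\theta}{d\alpha}\le\Big(\frac{1}{C_+^2}-\frac{r^2}{4}\Big)\partial_t\theta\le-c\,b_t\,\partial_p\theta .
\]
Eq.~\eqref{int} now gives the claim.

Eq.~\eqref{dip} is a restatement of Eq.~\eqref{corner}. Outside the square on which Eq.~\eqref{corner} holds, monotonicity gives $\hat p-\Phi(0)\ge cs_0$ for $t\le0$. On the other hand, $\alpha=\sqrt{1-d}$ gives $p_c-\Phi(0)\le C\sqrt{1-d}$. For $d$ near $1$ the infimum is thus attained inside the square, where $p_c$ is continuous. Any minimizer satisfies
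\[
2\sqrt{1-d}\le\alpha+\frac{1-d}{\alpha}\le C\sqrt{1-d}.
\]
This proves Eq.~\eqref{sqrt}, and hence (d).

Finally, let $t_c(\alpha)$ be the infimum of those $t$ for which an infinite cluster exists at $p=1$. Since $w\cdot f\le h\le w\cdot f+6\alpha$, we have $t_c(0)\le t_c(\alpha)\le t_c(0)+6\alpha$. Also $-2/3\le t_c(0)\le-s_0$. The identity $d_c^2=1+2\alpha t_c(\alpha)$ gives (e), with $\gamma=-t_c(0)$. \hfill$\square$

\section{Summary}

We have analyzed site percolation in the distorted SCL without simulations. The main findings are the following.
\begin{itemize}
\item Changes of the threshold and of the bond fraction are comparable, in the sense of Theorem~\ref{thm:main}.
\item For $d>1$ the plateau $p_c=p_{cu}$ ends exactly at $\delta_M=d$. The threshold leaves it with exponent $6$ and increases strictly as long as it is below $1$.
\item At weak distortion the threshold approaches a scaling function $\Phi(t)$. The jump at $d=1$ equals $\Phi(0)-p_{cu}$, and the subsequent rise is of order $\alpha$.
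\item For $d$ slightly below $1$ the threshold decreases and later increases. Its minimum lies at $\alpha\asymp\sqrt{1-d}$ and exceeds $\Phi(0)$ by an amount of the same order.
\end{itemize}

Some questions remain open. Our constants are not optimized, and $t_0$ is very small. The increasing branch is therefore established only for $d$ close to $1$, and not at specific simulated values such as $d=0.95$. We have not excluded additional local extrema in the window $\alpha_-<\alpha<C_+\sqrt{1-d}$. The conclusions of Ref.~\cite{MSS22} on the universality class and on the comparison with site-bond percolation are not addressed here. It would be interesting to compute $\Phi$ and $\gamma$ directly in the limiting lattice, and to extend the method to the bond models of Ref.~\cite{Bond3D}.

\end{document}
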